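\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cst}{\mathrm{C^*}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tens}{\otimes}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\qs}{\mathscr{QS}}
\newcommand{\QMap}{\mathscr{Q}\text{-}\mathrm{Map}}
\DeclareMathOperator{\B}{B}

\begin{document}

\title{Compact quantum semigroups preserving a faithful state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact quantum semigroup which acts faithfully on a unital $\cst$-algebra and preserves a faithful state is a compact quantum group. This was known for finite dimensional algebras under the Podle\'s density condition. We remove both assumptions, and the remaining ones characterize compact quantum groups. As an application we settle two conjectures of So{\l}tan. The Podle\'s condition itself is automatic if the algebra is finite dimensional or the state is a trace. It is not automatic in general: we construct an injective action of a reduced compact quantum group for which it fails.
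\end{abstract}

\maketitle

\section{Introduction}

Let a compact semigroup act continuously and faithfully on a compact space, preserving a probability measure of full support. Then all its elements act by surjections. Every idempotent therefore acts as the identity, and it follows that the semigroup is a group. We shall determine how much of this survives for quantum semigroups acting on quantum spaces.

The question goes back to P.M.~So{\l}tan. In \cite[Theorems 7.3 and 7.5]{qs} he showed that a compact quantum semigroup $(B,\Delta)$ with a faithful action $\Phi\colon M\to M\tens B$ preserving a faithful state $\omega$ is a compact quantum group, provided that $M$ is finite dimensional and $\Phi(M)(I\tens B)$ is linearly dense in $M\tens B$. The last requirement, the \emph{Podle\'s condition}, expresses invertibility of the maps by which the semigroup acts. He conjectured that the quantum semigroup of \emph{all} maps of a finite quantum space preserving a faithful state is a quantum group, and he expected the same of the quantum commutant of an ergodic family \cite[Section 7]{qs}.

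The later papers \cite{apqs,so3} and the work of A.~Skalski and So{\l}tan \cite{inv} keep both assumptions. In particular, \cite{inv} identifies S.~Wang's quantum automorphism group \cite{Qsym} as the universal $\omega$-preserving family satisfying the Podle\'s condition. For infinite dimensional $M$ the closest results we know concern $\Phi=\Delta$. A compact quantum semigroup is a quantum group if it has a bounded counit and a faithful two-sided invariant state \cite[Theorem 4.2]{bmt}, or if it satisfies both weak cancellation laws \cite{mt}.

Our main result, Theorem \ref{main}, shows that So{\l}tan's theorem holds for every unital $M$ and without the Podle\'s condition. One would then expect the Podle\'s condition to be a consequence of the other assumptions. We prove that this is so in many cases, but that it is false in general.

The paper is arranged as follows. Section \ref{actions} fixes terminology, and Section \ref{isom} treats representations which are only assumed to be isometric. The main theorem is proved in Section \ref{group}. In Section \ref{finite} we prove the first of So{\l}tan's conjectures together with its converse. We also show that the second one fails as stated, and holds if ergodicity is replaced by irreducibility. Section \ref{podles} contains the positive results on the Podle\'s condition, and Section \ref{counter} the counterexample.

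\section{Quantum semigroups and their actions}\label{actions}

Unless stated otherwise, $\cst$-algebras and $*$-homomorphisms are unital. We write $\tens$ for the minimal and $\odot$ for the algebraic tensor product. Scalar products are linear in the second variable.

A \emph{compact quantum semigroup} is a pair $(B,\Delta)$, where $\Delta\colon B\to B\tens B$ is a coassociative $*$-homomorphism. It is a \emph{compact quantum group} if $(B\tens I)\Delta(B)$ and $\Delta(B)(I\tens B)$ are linearly dense in $B\tens B$. For $\phi,\psi\in B^*$ we put $\phi*\psi=(\phi\tens\psi)\Delta$.

\begin{defn}
An \emph{action} of $(B,\Delta)$ on a $\cst$-algebra $M$ is a $*$-homomorphism $\Phi\colon M\to M\tens B$ with $(\Phi\tens\id)\Phi=(\id\tens\Delta)\Phi$.
\begin{enumerate}
\item The elements $(\eta\tens\id)\Phi(m)$, where $m\in M$ and $\eta\in M^*$, are the \emph{coefficients} of $\Phi$. They generate a $\cst$-subalgebra $B_\Phi\subset B$. The action is \emph{faithful} if $B_\Phi=B$.
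\item The action \emph{preserves} a state $\omega$ if $(\omega\tens\id)\Phi(m)=\omega(m)I$ for all $m\in M$.
\item The action satisfies the \emph{Podle\'s condition} if $\Phi(M)(I\tens B)$ is linearly dense in $M\tens B$.
\end{enumerate}
The same terms apply to any \emph{quantum family of maps}, i.e.~any $*$-homomorphism $M\to M\tens B$.
\end{defn}

For $\psi\in B^*$ let $\Phi_\psi=(\id\tens\psi)\Phi$. For an action we have $\Phi_\phi\Phi_\psi=\Phi_{\phi*\psi}$. A subspace $X\subset M$ is \emph{invariant} if $\Phi_\psi(X)\subset X$ for all $\psi$. For finite dimensional $X$ this means that $\Phi(X)\subset X\odot B$. Hence the sum $\cM$ of all finite dimensional invariant subspaces is a $*$-subalgebra of $M$. We denote its closure in the $\cst$-norm by $\overline{\cM}$.

We use the basic theory of compact quantum groups from \cite{cqg} and \cite[Chapter 1]{nt}. The matrix elements of finite dimensional unitary representations span a dense Hopf $*$-algebra $\cB\subset B$, on which the Haar state $h$ is faithful. The GNS representation $\lambda$ of $h$ is injective on $\cB$. Its image is the \emph{reduced} quantum group $(B_r,\Delta_r)$, whose Haar state is faithful. An element $b\in B_r$ with $\Delta_r(b)\in B_r\odot B_r$ belongs to $\lambda(\cB)$. Finally, $h$ is a trace if and only if the antipode $S$ of $\cB$ satisfies $S^2=\id$.

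\section{Isometric representations}\label{isom}

Let $(B,\Delta)$ be a compact quantum semigroup, with $B$ faithfully represented on a Hilbert space $L$.

\begin{defn}
An \emph{isometric representation} of $(B,\Delta)$ is a matrix $v=(v_{ij})_{i,j\in J}$ over $B$, with $J$ an arbitrary set, such that
\begin{equation}\label{iso}
\sum_kv_{ki}^*v_{kj}=\delta_{ij}I,\qquad\Delta(v_{ij})=\sum_kv_{ik}\tens v_{kj},
\end{equation}
where the sums converge unconditionally in norm.
\end{defn}

Let $H=\ell^2(J)$, with standard basis $(e_i)$. By the first relation $v$ defines an isometry $V$ of $H\tens L$. For $\xi\in H$ put $v_i(\xi)=\sum_j\langle e_j,\xi\rangle v_{ij}$. By linearity and continuity
\[
\sum_iv_i(\xi)^*v_i(\xi)=\|\xi\|^2I,\qquad\Delta\bigl(v_i(\xi)\bigr)=\sum_kv_{ik}\tens v_k(\xi),
\]
again in norm. For $\psi\in B^*$ let $V_\psi\xi=\sum_i\psi(v_i(\xi))e_i$. The first relation shows that $V_\psi$ is a contraction if $\psi$ is a state, and hence is bounded in general. The second one is then equivalent to $V_\phi V_\psi=V_{\phi*\psi}$ for all $\phi,\psi$. A closed subspace $K\subset H$ is invariant under all $V_\psi$ if and only if $V(K\tens L)\subset K\tens L$.

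If $v$ and $w$ are isometric representations, then so is their tensor product $(v_{ij}w_{pq})_{(i,p),(j,q)}$. Indeed, \eqref{iso} holds when we sum over finite rectangles. Positivity of the diagonal terms and the Cauchy--Schwarz inequality then give unconditional convergence.

The next two lemmas adapt the averaging arguments of S.L.~Woronowicz and A.~Van Daele \cite{cqg,vd}. In both of them $v$ is an isometric representation and $B_0$ is the closed unital subalgebra generated by its matrix elements.

\begin{lem}\label{haar}
There is a state $h$ on $B$ such that
\begin{equation}\label{inv}
(\id\tens h)\Delta(b)=h(b)I,\qquad b\in B_0.
\end{equation}
\end{lem}

\begin{proof}
Let $\psi_1,\ldots,\psi_n$ be states and let $\phi$ be their mean. A weak$^*$ cluster point $h$ of the Ces\`aro means of the convolution powers of $\phi$ satisfies $\phi*h=h$. If $w$ is any isometric representation, then $W_\phi$ fixes every vector in the range of $W_h$. Now $W_\phi$ is the mean of the contractions $W_{\psi_k}$, and balls in a Hilbert space are strictly convex. Hence $W_{\psi_k}W_h=W_h$ for each $k$. Taking for $w$ the tensor powers of $v$, we get $\psi_k*h=h$ on $B_0$. By compactness of the state space there is a single state $h$ with $\psi*h=h$ on $B_0$ for all states $\psi$.
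\end{proof}

\begin{lem}\label{compact}
Assume that $B_0$ is self-adjoint. Let $h$ be a state satisfying \eqref{inv}, let $\Omega\in L^2(B,h)$ be its cyclic vector and let $\xi\in H$. Then
\begin{enumerate}
\item the formula $A_\xi(c\Omega)=V_{h(\,\cdot\,c)}\xi$ defines a compact operator $A_\xi\colon L^2(B,h)\to H$;
\item if $K$ is the eigenspace of $A_\xi A_\xi^*$ for a non-zero eigenvalue, then $V(K\tens L)=K\tens L$.
\end{enumerate}
\end{lem}

\begin{proof}
For finite $F\subset J$ we have
\[
\sum_{i\notin F}\bigl|h(v_i(\xi)c)\bigr|^2\leq\Bigl\|\sum_{i\notin F}v_i(\xi)^*v_i(\xi)\Bigr\|\,h(c^*c).
\]
Thus $A_\xi$ is well defined and is a norm limit of finite rank operators.

Since $A_\xi^*e_i=v_i(\xi)^*\Omega$, the operator $R=A_\xi A_\xi^*$ has the matrix $R_{ij}=h\bigl(v_i(\xi)v_j(\xi)^*\bigr)$. By \eqref{inv}
\[
R_{ij}I=(\id\tens h)\Delta\bigl(v_i(\xi)v_j(\xi)^*\bigr)=\lim_F\sum_{k,l\in F}v_{ik}R_{kl}v_{jl}^*.
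\]
In other words $V(R\tens I)V^*=R\tens I$. As $V$ is an isometry, the same holds for $f(R)$ whenever $f$ is continuous and $f(0)=0$. In particular it holds for the projection onto $K$, which proves (2).
\end{proof}

\section{Quantum group structure}\label{group}

If $\omega$ is a faithful state on $M$, we regard $M$ as a dense subspace of $L^2(M,\omega)$, with $\langle x,y\rangle=\omega(x^*y)$.

\begin{thm}\label{main}
Let $\Phi$ be an action of a compact quantum semigroup $(B,\Delta)$ on a $\cst$-algebra $M$, preserving a faithful state $\omega$. Then
\begin{enumerate}
\item\label{m1} if $(m_j)$ is an orthonormal basis of a finite dimensional invariant subspace $X$ and $\Phi(m_j)=\sum_im_i\tens u_{ij}$, then $u=(u_{ij})$ is a unitary representation;
\item\label{m2} $\cM$ is dense in $L^2(M,\omega)$;
\item\label{m3} $\Delta(B_\Phi)\subset B_\Phi\tens B_\Phi$, and $(B_\Phi,\Delta)$ is a compact quantum group.
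\end{enumerate}
In particular, if $\Phi$ is faithful then $(B,\Delta)$ is a compact quantum group.
\end{thm}

\begin{proof}
Let $H=L^2(M,\omega)$ and let $(e_i)$ be an orthonormal basis of $H$. The natural map from $M\tens B$ to the Hilbert $B$-module $H\tens B$ carries $(\omega\tens\id)(x^*y)$ to the $B$-valued scalar product. Since $(\omega\tens\id)\bigl(\Phi(m)^*\Phi(m')\bigr)=\langle m,m'\rangle I$, the map $\Phi$ induces an isometric map $H\to H\tens B$. Write it as $e_j\mapsto\sum_ie_i\tens v_{ij}$. The first relation in \eqref{iso} holds, and $V_\psi$ extends $\Phi_\psi$. Hence $V_\phi V_\psi=V_{\phi*\psi}$, and $v$ is an isometric representation.

A functional $\psi$ vanishes on all $v_{ij}$ if and only if $\Phi_\psi=0$, that is, if and only if it vanishes on all coefficients of $\Phi$. By the Hahn--Banach theorem the two sets have the same closed span. The set of coefficients is self-adjoint, so $B_0=B_\Phi$. We fix a state $h$ satisfying \eqref{inv} and apply Lemma \ref{compact}.

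For $x\in M$ the vector
\[
A_x(c\Omega)=(\id\tens h)\bigl(\Phi(x)(I\tens c)\bigr)
\]
lies in $M$, and by the Cauchy--Schwarz inequality its $\cst$-norm is at most $\|x\|\,\|c\Omega\|$. Therefore $A_x$ is also a bounded map from $L^2(B,h)$ into the Banach space $M$. Moreover
\begin{equation}\label{nonzero}
A_x\neq0\quad\text{for every non-zero }x\in M.
\end{equation}
Indeed, if $A_x=0$ then $(\id\tens h)(\Phi(x)y)=0$ for all $y\in M\tens B$. Taking $y=\Phi(x^*)$ and applying $\omega$ we obtain $\omega(xx^*)=0$.

Ad \eqref{m1}. Let $X_0$ be the sum of all subspaces $K\subset X$ with $V(K\tens L)=K\tens L$. Then $X_0$ has the same property. Since $V$ is an isometry, $X_1=X\ominus X_0$ is invariant. Suppose that $x\in X_1$ is non-zero. The range of $A_x$ lies in $X_1$. By \eqref{nonzero} and Lemma \ref{compact}, $X_1$ contains a non-zero $K$ with $V(K\tens L)=K\tens L$, contrary to the definition of $X_0$. Thus $X_0=X$, which means that the isometry $u$ is surjective.

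Ad \eqref{m2}. Let $x\in M$. The eigenspaces of $A_xA_x^*$ for non-zero eigenvalues lie in the range of $A_x$, hence in $M$. By Lemma \ref{compact} they lie in $\cM$. So $A_x$ maps every eigenspace of $A_x^*A_x$, including the kernel, into $\cM$. These eigenspaces span a dense subspace of $L^2(B,h)$, and $A_x$ is continuous as a map into $M$. It follows that
\begin{equation}\label{core}
\Phi_{h(\,\cdot\,c)}(x)\in\overline{\cM},\qquad x\in M,\ c\in B.
\end{equation}
Taking adjoints, we also get $\Phi_{h(c^*\cdot\,)}(x)\in\overline{\cM}$ for all $x$ and $c$.

Let $H_0$ be the closure of $\cM$ in $H$. By \eqref{m1} we have $V(H_0\tens L)=H_0\tens L$, so both $H_0$ and $H_0^\perp$ are invariant under all $V_\psi$. Let $\xi$ be the component of $x\in M$ in $H_0^\perp$. By the preceding paragraph $V_{h(c^*\cdot\,)}\xi=0$, i.e.~$h(c^*v_i(\xi))=0$ for all $i$ and $c$. Hence
\[
\|\xi\|^2=\sum_ih\bigl(v_i(\xi)^*v_i(\xi)\bigr)=0,
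\]
and $H_0=H$.

Ad \eqref{m3}. By \eqref{m2}, the matrix elements of the unitary representations in \eqref{m1} have the same closed span as the $v_{ij}$. Passing to tensor products, we see that $B_\Phi$ is the closed span of the matrix elements of a family of finite dimensional unitary representations. This gives $\Delta(B_\Phi)\subset B_\Phi\tens B_\Phi$. For each $u$ in this family
\[
I\tens u_{kj}=\sum_i(u_{ik}^*\tens I)\Delta(u_{ij}),\qquad u_{ik}\tens I=\sum_j\Delta(u_{ij})(I\tens u_{kj}^*),
\]
and both density conditions follow, as in \cite[Lemmas 7.1 and 7.2]{qs}.
\end{proof}

\begin{cor}
A compact quantum semigroup is a compact quantum group if and only if it has a faithful action preserving a faithful state.
\end{cor}

\begin{proof}
It remains to find such an action for a compact quantum group $(B,\Delta)$. The regular representation $W\colon c\Omega\tens b\mapsto(\lambda\tens\id)\Delta(c)\,(\Omega\tens b)$ is a unitary on $L^2(B,h)\tens B$, and $W(\lambda(c)\tens I)W^*=(\lambda\tens\id)\Delta(c)$. Thus $m\mapsto W(m\tens I)W^*$ is an action on $B_r$. It preserves the Haar state of $B_r$, and its coefficients span a space containing $\cB$.
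\end{proof}

\begin{rem}
\noindent\begin{enumerate}
\item If $(B,\Delta)$ has a bounded counit, then the action $\Phi=\Delta$ is faithful. So $(B,\Delta)$ is a compact quantum group as soon as it has a faithful state $\omega$ with $(\omega\tens\id)\Delta=\omega(\cdot)I$. For two-sided invariant states this is in \cite[Theorem 4.2]{bmt}.
\item Compactness of the semigroup cannot be dropped, as the iterates of $z\mapsto z^2$ on the circle show. Faithfulness of $\omega$ cannot be dropped either, by the next theorem.
\end{enumerate}
\end{rem}

\section{Finite quantum spaces}\label{finite}

In this section $M$ is finite dimensional and $\qs(M)$ is the corresponding quantum space. We recall \cite[Theorems 5.4 and 6.4]{qs}. For a state $\omega$ on $M$ there is a compact quantum semigroup $\QMap^\omega(\qs(M))=(A,\Delta)$ with a faithful $\omega$-preserving action $\Phi$ which is universal: every $\omega$-preserving quantum family equals $(\id\tens\Lambda)\Phi$ for a unique $*$-homomorphism $\Lambda$. If the family is an action, then $\Lambda$ intertwines the comultiplications.

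Two families $\Psi$ and $\Theta$ \emph{commute} if $(\Psi\tens\id)\Theta$ and $(\Theta\tens\id)\Psi$ agree up to the flip of the last two factors. The \emph{quantum commutant} $\QMap_\Psi(\qs(M))$ is a compact quantum semigroup with a faithful action which is universal, in the same sense, among the families commuting with $\Psi$.

\begin{thm}\label{states}
\noindent\begin{enumerate}
\item $\QMap^\omega(\qs(M))$ is a compact quantum group if and only if $\omega$ is faithful.
\item If $\omega$ is faithful, then every $\omega$-preserving quantum family satisfies the Podle\'s condition, and $\QMap^\omega(\qs(M))$ is Wang's quantum automorphism group of $(M,\omega)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\omega$ be faithful. By Theorem \ref{main}, $(A,\Delta)$ is a compact quantum group and the matrix $u$ of $\Phi$ in an orthonormal basis $(m_j)$ of $M$ is unitary. Hence
\begin{equation}\label{pod}
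\sum_j\Phi(m_j)(I\tens u_{kj}^*)=m_k\tens I.
\end{equation}
Applying $\id\tens\Lambda$ gives the Podle\'s condition for every $\omega$-preserving family. Wang's quantum group is universal among $\omega$-preserving families satisfying this condition \cite[Theorem 3.4]{inv}, so (2) follows.

Now let $\omega$ be arbitrary, and assume that $(A,\Delta)$ is a compact quantum group with Hopf $*$-algebra $\cA$. We first show that $\Phi(M)\subset M\odot\cA$. The coefficients of $(\id\tens\lambda)\Phi$ lie in $\lambda(\cA)\cong\cA$. Lifting them, we get an $\omega$-preserving action $\Phi'\colon M\to M\odot\cA$ with $(\id\tens\lambda)\Phi'=(\id\tens\lambda)\Phi$. Write $\Phi'=(\id\tens\Lambda)\Phi$. Then $\lambda\Lambda=\lambda$, because $\Phi$ is faithful. Also $\Lambda(\cA)\subset\cA$, because $\Lambda$ maps unitary representations to unitary representations. As $\lambda$ is injective on $\cA$, we get $\Lambda=\id$ and $\Phi=\Phi'$.

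The map $\Phi$ is injective, since the identity of $M$ is an $\omega$-preserving family. Let $\tau$ be a faithful state on $M$. As $h$ is faithful on $\cA$, the state $\omega'=(\tau\tens h)\Phi$ is faithful. It is preserved by $\Phi$, hence by every $\omega$-preserving family $\Psi$. Applying the faithful map $\omega'\tens\id$, we see that for such $\Psi$ the inequality $\Psi(s)\geq s\tens I$ forces $\Psi(s)=s\tens I$.

Suppose that the support $s$ of $\omega$ is not $I$. Choose a direct summand $M_n$ of $M$ with $s_0\neq I$, where $m_0$ denotes the component of $m$ in $M_n$. Let $\sigma$ be a faithful representation of $M$ on a finite dimensional space $K$. The space $(I-s_0)\CC^n\tens\ell^2$ is infinite dimensional, so there is a unitary
\[
U\colon(\CC^n\tens\ell^2)\oplus K\longrightarrow\CC^n\tens\ell^2
\]
equal to the identity on $s_0\CC^n\tens\ell^2$. Define $\Psi\colon M\to M\tens\B(\ell^2)$ by $U\bigl((m_0\tens I)\oplus\sigma(m)\bigr)U^*$ in the chosen summand and by $m\tens I$ in the remaining ones. Then $(s\tens I)\Psi(m)(s\tens I)=sms\tens I$, so $\Psi$ preserves $\omega$. But $\Psi(s)-s\tens I=U(0\oplus\sigma(s))U^*$ is a non-zero projection, which is a contradiction.
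\end{proof}

For example, by \cite[Theorem 1.1]{so3}, the quantum semigroup of all maps of $\qs(M_2)$ preserving a faithful Powers state is itself a quantum $\mathrm{SO}(3)$ group.

A family $\Psi\colon M\to M\tens C$ is \emph{ergodic} if $\Psi(m)=m\tens I$ only for $m\in\CC I$. We call it \emph{irreducible} if $0$ and $I$ are the only projections $p$ with $\Psi(p)\leq p\tens I$.

\begin{thm}
\noindent\begin{enumerate}
\item If $\Psi$ is irreducible, then $\QMap_\Psi(\qs(M))$ is a compact quantum group. This applies to every ergodic family preserving a faithful state.
\item There is an ergodic family whose quantum commutant is not a compact quantum group.
\end{enumerate}
\end{thm}

\begin{proof}
Ad (1). We use the Perron--Frobenius argument, cf.~\cite{ehk}. Let $\eta$ be a state on $C$ which is faithful on the separable algebra $C_\Psi$, and put $T=\Psi_\eta$. This map is positive and unital, so it has an invariant state $\omega$. Let $I-p$ be the support of $\omega$. From $\omega(T(p))=0$ we get $(I-p)T(p)(I-p)=0$. By the choice of $\eta$ this gives $\Psi(p)\leq p\tens I$, so $p=0$. Thus every $T$-invariant state is faithful.

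If a hermitian $T$-invariant functional $\mu$ were not a multiple of $\omega$, then some $\omega+t\mu$ would be positive, non-zero and not faithful. Hence all $T$-invariant functionals are multiples of $\omega$. Now let $\Theta$ commute with $\Psi$. Then $\Theta_\psi T=T\Theta_\psi$, so $\omega\Theta_\psi=\psi(I)\omega$ for every $\psi$. This means that $\Theta$ preserves $\omega$, and Theorem \ref{main} applies to the quantum commutant.

If $\Psi$ preserves a faithful state, then $\Psi(p)\leq p\tens I$ forces equality. In this case ergodicity implies irreducibility.

Ad (2). Let $\chi$ be a character of $M=\CC^2$, let $C=\CC$ and put $\Psi(m)=\chi(m)I$. This family is ergodic. A family commutes with $\Psi$ exactly when it preserves $\chi$. Since $\chi$ is not faithful, the claim follows from Theorem \ref{states}.
\end{proof}

\section{The Podle\'s condition}\label{podles}

We return to arbitrary $M$. Theorem \ref{main} gives density of $\cM$ in $L^2(M,\omega)$, and we now ask for density in the $\cst$-norm.

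The dual of a compact quantum group is \emph{weakly amenable} if there is a net of functionals $\psi_\alpha=h(\,\cdot\,c_\alpha)$, with $c_\alpha\in\cB$, such that the maps $(\id\tens\psi_\alpha)\Delta_r$ have uniformly bounded completely bounded norms and converge pointwise to the identity of $B_r$. This holds for co-amenable quantum groups.

\begin{thm}\label{positive}
Let $\Phi$ be a faithful action of a compact quantum semigroup $(B,\Delta)$ on $M$, preserving a faithful state $\omega$. Then $\Phi$ satisfies the Podle\'s condition in each of the following cases:
\begin{enumerate}
\item $M$ is finite dimensional;
\item the dual of the compact quantum group $(B,\Delta)$ is weakly amenable;
\item\label{kac} the Haar state of $(B,\Delta)$ is a trace;
\item $\omega$ is a trace.
\end{enumerate}
\end{thm}

\begin{proof}
Formula \eqref{pod} holds in every finite dimensional invariant subspace, so it suffices to show that $\overline{\cM}=M$. This is clear in case (1). Put $\Phi^r=(\id\tens\lambda)\Phi$. This $*$-homomorphism is injective, since $(\omega\tens h)\Phi^r=\omega$. Note also that \eqref{core} holds for the Haar state.

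Ad (2). For $m\in M$ we have
\[
\Phi^r\bigl(\Phi_{\psi_\alpha}(m)\bigr)=\bigl(\id\tens(\id\tens\psi_\alpha)\Delta_r\bigr)\Phi^r(m)\longrightarrow\Phi^r(m).
\]
Hence $m=\lim\Phi_{\psi_\alpha}(m)\in\overline{\cM}$.

Ad (3). We follow the argument used for coactions of discrete groups by S.~Baaj and G.~Skandalis \cite{bs}. The trace preserving conditional expectation of $(B_r\tens B_r)''$ onto $\Delta_r(B_r)''$ gives a completely positive map $E\colon B_r\tens B_r\to B_r''$ with $E\Delta_r=\id$ and $h(E(y)b)=(h\tens h)(y\Delta_r(b))$. By the orthogonality relations, $E(u_{ij}\tens u_{kl})=\delta_{jk}u_{il}/\dim u$ for irreducible $u$, and $E$ vanishes on tensors of matrix elements of inequivalent irreducible representations. Therefore
\[
E(a\tens c)=\bigl(\id\tens h(\,\cdot\,S(c))\bigr)\Delta_r(a),\qquad a\in B_r,\ c\in\cB.
\]
So $(\id\tens E)(\Phi^r\tens\id)$ sends $m\tens c$ to $\Phi^r\bigl(\Phi_{h(\,\cdot\,S(c))}(m)\bigr)$. By \eqref{core} and continuity it maps $M\tens B_r$ into $\Phi^r(\overline{\cM})$. It also fixes $\Phi^r(m)$ for every $m\in M$. Hence $M=\overline{\cM}$.

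Ad (4). In the notation of Theorem \ref{main}\eqref{m1}, $(m_j^*)$ is now an orthonormal basis of the invariant subspace $X^*$. So $(u_{ij})$ and $(u_{ij}^*)$ are both unitary, and $S^2(u_{ij})=u_{ij}$. As $X$ varies, the $u_{ij}$ generate a dense subalgebra of $B$, which equals $\cB$ by the orthogonality relations. Thus $S^2=\id$ and (3) applies.
\end{proof}

\section{An action without the Podle\'s condition}\label{counter}

\begin{thm}\label{example}
There exist a compact quantum group $(B,\Delta_B)$ with faithful Haar state, a separable $\cst$-algebra $M$ and an injective, faithful action $\Phi\colon M\to M\tens B$ which preserves a faithful state and does not satisfy the Podle\'s condition.
\end{thm}

We first find a quantum group for which no map like $E$ above exists, and encode this in finite dimensional data. We then place copies of these data at the vertices of an expander inside a discrete group. The result is a $\cst$-algebra $Z$ and an element $x\notin Z\tens B$ with $(\id\tens\Delta_B)(x)\in Z\tens B\tens B$. The first step is related to E.C.~Lance's work on weak expectations \cite{lance}. The second uses the projection onto constant functions on an expander, as N.~Higson, V.~Lafforgue and G.~Skandalis did in \cite{hls}.

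\begin{lem}\label{squares}
There is a compact quantum group $(C,\Delta_C)$, with $C$ separable and with faithful Haar state $h$, which has the following property. Let $C'$ be the commutant of $C$ on $L^2(C,h)$, and define $\psi(r\tens c)=\langle\Omega,rc\Omega\rangle$ on $C'\odot C$. Then there is a self-adjoint $v\in C'\odot C$ such that $\psi(v)<0$ and $(\id\tens\Delta_C)(v)$ is a finite sum of elements $y^*y$ with $y\in C'\odot(C\tens C)$.
\end{lem}

\begin{proof}
Let $(C,\Delta_C)$ be the reduced version of the free product of $N$ copies of $\mathrm{SU}_q(2)$ with $q=\frac12$. The copies are free with respect to $h$ \cite{free}. Let $u$ be the fundamental representation of one of them, and put $\rho_1=2$, $\rho_2=\frac12$. The orthogonality relations and the modular property of $h$ \cite[Chapter 1]{nt} give
\begin{equation}\label{kms}
h(u_{ij}u_{ij}^*)=\tfrac25\rho_j,\qquad h(u_{ij}^*u_{ij})=\tfrac25\rho_i^{-1},\qquad h(u_{ij}c)=\rho_i\rho_jh(cu_{ij})\quad(c\in C).
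\end{equation}
Put
\[
c'=\sum_i\rho_i^{-1}u_{i1}u_{i1}^*,\qquad c''=\sum_j\rho_ju_{1j}^*u_{1j},\qquad a_{ij}=u_{i1}^*\tens u_{1j}^*.
\]
Unitarity of $u$ gives $\sum_j\Delta_C(u_{ij})a_{ij}=u_{i1}u_{i1}^*\tens I$ and $\sum_ia_{ij}\Delta_C(u_{ij})=I\tens u_{1j}^*u_{1j}$. Hence
\begin{equation}\label{comm}
c'\tens I-I\tens c''=\sum_{i,j}\rho_i^{-1}\bigl(\Delta_C(u_{ij})a_{ij}-\rho_i\rho_j\,a_{ij}\Delta_C(u_{ij})\bigr).
\end{equation}
By \eqref{kms} we have $h(c')=2$ and $h(c'')=\frac12$. Let $\bar c'$ and $\bar c''$ be the means of $c'$ and $c''$ over the $N$ copies. A sum of $N$ free centered self-adjoint contractions has norm at most $1+2\sqrt N$, by D.~Voiculescu's inequality \cite{voi}. We can therefore fix $N$ so that
\begin{equation}\label{gap}
\bar c'\geq\tfrac32I,\qquad\bar c''\leq I.
\end{equation}

Let $\Sigma$ be the cone of finite sums of elements $y^*y$ in $C'\odot(C\tens C)$. For self-adjoint contractions $r$ and $a$ we have
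\[
2(I-r\tens a)=(I-r)\tens(I+a)+(I+r)\tens(I-a)\in\Sigma,
\]
so $I$ is an order unit for $\Sigma$. Suppose that no $v$ as in the statement exists. As $\Delta_C$ is injective, the Riesz--Krein extension theorem gives a functional $\tilde\psi$ on $C'\odot(C\tens C)$ which is non-negative on $\Sigma$ and satisfies $\tilde\psi\circ(\id\tens\Delta_C)=\psi$.

The element $u_{ij}$ is analytic for the modular group, so $c\Omega\mapsto cu_{ij}\Omega$ defines an operator $r\in C'$. We have $r\Omega=u_{ij}\Omega$ and, by \eqref{kms}, $\rho_i\rho_jr^*\Omega=u_{ij}^*\Omega$. Hence $\psi(y^*y)=0$ for
\[
y=I\tens u_{ij}-r\tens I\qquad\text{and}\qquad y=I\tens u_{ij}^*-\rho_i\rho_jr^*\tens I.
\]
By the Cauchy--Schwarz inequality for $\tilde\psi$, the state $\chi=\tilde\psi(I\tens\,\cdot\,)$ on $C\tens C$ satisfies
\[
\chi\bigl(\Delta_C(u_{ij})a\bigr)=\rho_i\rho_j\tilde\psi(r\tens a)=\rho_i\rho_j\chi\bigl(a\Delta_C(u_{ij})\bigr),\qquad a\in C\tens C.
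\]
This holds for every copy of $u$. So \eqref{comm} yields $\chi(\bar c'\tens I)=\chi(I\tens\bar c'')$, contradicting \eqref{gap}.
\end{proof}

From now on we often omit tensor factors equal to $I$.

\begin{lem}\label{data}
Let $(C,\Delta_C)$ be as in Lemma \ref{squares}. There exist a finite dimensional Hilbert space $K$, a unital $*$-subalgebra $D\subset\B(K)$, projections $f_0,f_1\in\B(K)$, states $\phi_0,\phi_1$ on $\B(K)\tens C$, and self-adjoint elements $w\in D\tens C\tens C$ and $b\in\B(K)\tens C$ such that
\begin{enumerate}
\item\label{d1} $\phi_0=\phi_1$ on $D\tens C$, and $\phi_t(f_t)=1$ for $t=0,1$;
\item\label{d2} $f_0wf_0\geq0$;
\item\label{d3} $f_1wf_1=(\id\tens\Delta_C)(b)$ and $\phi_1(b)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $(\id\tens\Delta_C)(v)=\sum_py_p^*y_p$ with $y_p=\sum_{i=1}^lr_i\tens y_{p,i}$. After rescaling and adding one more $r_i$, for which all $y_{p,i}$ are zero, we may assume that $\sum_ir_i^*r_i=I$. Then $\theta(e_{ij})=r_i^*r_j$ defines a unital completely positive map $\theta\colon M_l\to C'$. The element $y=\sum_{p,i,j}e_{ij}\tens y_{p,i}^*y_{p,j}$ of $M_l\tens C\tens C$ is positive, and
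\[
(\theta\tens\id)(y)=(\id\tens\Delta_C)(v).
\]
In particular $v\in\theta(M_l)\odot C$, because $\Delta_C$ is injective. The functional $\phi=\psi\circ(\theta\tens\id)$ is a state on $M_l\tens C$.

Choose a unital $*$-preserving linear map $\kappa\colon\theta(M_l)\to M_l$ with $\theta\kappa=\id$, and a self-adjoint basis $(d_j)$ of $M_l$. Let $\gamma^0_1,\ldots,\gamma^0_m$, where $m=2l^2$, be the elements $(I\pm\varepsilon d_j)/m$. Put $\gamma_k^1=\kappa\theta(\gamma_k^0)$. For small $\varepsilon>0$ all $\gamma_k^t$ are positive. Moreover $\sum_k\gamma_k^t=I$ and $\theta(\gamma_k^0)=\theta(\gamma_k^1)$. Write $y=\sum_k\gamma_k^0\tens a_k$ with self-adjoint $a_k\in C\tens C$. Then
\[
\sum_k\gamma_k^1\tens a_k=(\kappa\tens\Delta_C)(v).
\]

We now use Naimark's dilation. Let $K=\CC^m\tens\CC^l$, and let $D$ be the span of the projections $z_k=e_{kk}\tens I$. The maps $W_t\xi=\sum_ke_k\tens(\gamma_k^t)^{1/2}\xi$ are isometries $\CC^l\to K$ with $W_t^*z_kW_t=\gamma_k^t$. Put
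\[
f_t=W_tW_t^*,\qquad\phi_t=\phi(W_t^*\,\cdot\,W_t),\qquad w=\sum_kz_k\tens a_k,\qquad b=W_1(\kappa\tens\id)(v)W_1^*.
\]
The number $\phi_t(z_k\tens c)=\psi(\theta(\gamma_k^t)\tens c)$ does not depend on $t$, which gives \eqref{d1}. Next, $f_0wf_0=W_0yW_0^*\geq0$. Finally $f_1wf_1=(\id\tens\Delta_C)(b)$ and $\phi_1(b)=\psi(v)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
\emph{The quantum group.} By a theorem of D.~Osajda \cite{osajda}, which refines a construction of M.~Gromov, there is a group $\Gamma$ with a finite symmetric generating set $G$ whose Cayley graph contains a sequence of expanders isometrically. We join $s$ to $sg$ for $g\in G$. Thus there are finite sets $Y_n\subset\Gamma$, $n\geq1$, with $|Y_n|\to\infty$, such that the induced subgraphs are connected and the non-zero eigenvalues of their Laplacians are bounded away from $0$. Let $\beta(R)$ be the cardinality of a ball of radius $R$ in $\Gamma$. Choose $R_n\to\infty$ so slowly that $\beta(R_n)/|Y_n|\to0$.

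Let $B=\bigl(\bigotimes_{s\in\Gamma}C\bigr)\rtimes_r\Gamma$, where $\Gamma$ acts by shifts. We regard elements of $\Gamma$ as unitaries in $B$. A superscript $(s)$ means that all tensor legs of an element are placed at the site $s$, so that $gc^{(s)}g^{-1}=c^{(gs)}$. The formulas
\[
\Delta_B(c^{(s)})=\Delta_C(c)^{(s)},\qquad\Delta_B(g)=g\tens g
\]
define a comultiplication, cf.~\cite{cross}. Indeed, $\bigotimes_s\Delta_C$ is equivariant, and the reduced crossed product by the diagonal action embeds in $B\tens B$. Matrix elements of finite dimensional unitary representations span a dense subspace of $B$, so $(B,\Delta_B)$ is a compact quantum group. Its Haar state $h_B$ is the composition of $\bigotimes_sh$ with the canonical conditional expectation, and is therefore faithful. Let $E_n\colon B\to C^{\tens Y_n}$ be the canonical conditional expectation followed by $h$ at all sites outside $Y_n$.

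\smallskip
\emph{The algebra $Z$.} Put $Z_n=\B(\ell^2(Y_n))\tens\B(K)^{\tens Y_n}$. We consider bounded families indexed by $n\geq1$ and $t\in\{0,1\}$. Let $Z\subset\prod_{n,t}Z_n$ be the separable $\cst$-algebra generated by the families tending to $0$ and by the elements $\tau_g$ ($g\in G$), $\hat d$ ($d\in D$) and $r$ with components
\[
(\tau_g)_{n,t}=\sum_{s\,:\,s,sg\in Y_n}e_{s,sg}\tens I,\qquad
\hat d_{n,t}=\sum_{s\in Y_n}e_{s,s}\tens d^{(s)},\qquad
r_{n,t}=\sum_{s\in Y_n}e_{s,s}\tens\!\!\prod_{\substack{s'\in Y_n\\ \mathrm{dist}(s,s')>R_n}}\!\!f_t^{(s')}.
\]
The coordinate maps of $Z$ are jointly faithful, so they give embeddings
\[
Z\tens B\subset\prod_{n,t}(Z_n\tens B),\qquad Z\tens B\tens B\subset\prod_{n,t}(Z_n\tens B\tens B).
\]

Let $p_n$ be the projection onto the constant functions in $\ell^2(Y_n)$, and let $F_{n,t}=\prod_{s\in Y_n}f_t^{(s)}$. Define a unitary $U_n$ and a self-adjoint element $b_n$ of $Z_n\tens B$ by
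\[
U_n=\sum_{s\in Y_n}e_{s,s}\tens I\tens s^{-1},\qquad b_n=p_n\tens\frac1{|Y_n|}\sum_{s\in Y_n}F_{n,1}b^{(s)}F_{n,1}.
\]
Writing $a_-=\max(-a,0)$ for self-adjoint $a$, we define $x\in\prod_{n,t}(Z_n\tens B)$ by
\[
x_{n,0}=0,\qquad x_{n,1}=U_n(b_n)_-U_n^*.
\]
Let $\Phi$ be the map which applies $\id\tens\Delta_B$ in every coordinate.

\smallskip
\emph{Proof that $\Phi(x)\in Z\tens B\tens B$.} Let $\tilde U$ be the unitary with components $(\id\tens\Delta_B)(U_n)$, and let $\cF=\tilde U^*(Z\tens B\tens B)\tilde U$. This $\cst$-algebra contains all families tending to $0$. It also contains
\[
\tilde U^*(\tau_g\tens g\tens g)\tilde U=\tau_g,\qquad\tilde U^*r\tilde U=r,\qquad
\tilde w=\tilde U^*\Bigl(\sum_k\hat z_k\tens a_k^{(e)}\Bigr)\tilde U,
\]
where $w=\sum_kz_k\tens a_k$ and $e$ is the unit of $\Gamma$. Note that $\tilde w_{n,t}=\sum_{s}e_{s,s}\tens w^{(s)}$.

The components of $\sum_{g\in G}(\tau_g\tau_g^*-\tau_g)$ are the Laplacians of the graphs $Y_n$. By the uniform spectral gap, the family $p=(p_n\tens I)$ belongs to $\cF$. Next,
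\[
(prp)_{n,t}=p_n\tens\frac1{|Y_n|}\sum_{s\in Y_n}\ \prod_{\mathrm{dist}(s,s')>R_n}f_t^{(s')}.
\]
For $T\subset Y_n$ consider the joint eigenspace of the commuting projections $f_t^{(s')}$ on which $f_t^{(s')}=0$ exactly for $s'\in T$. On it the above mean equals the proportion of $s\in Y_n$ whose $R_n$-ball contains $T$. This is $1$ if $T=\emptyset$, and at most $\beta(R_n)/|Y_n|$ otherwise. So $prp$ differs from $P=(p_n\tens F_{n,t})$ by a family tending to $0$, and $P\in\cF$. Now
\[
(P\tilde wP)_{n,t}=p_n\tens\frac1{|Y_n|}\sum_{s\in Y_n}F_{n,t}(f_twf_t)^{(s)}F_{n,t}.
\]
By Lemma \ref{data} this is positive for $t=0$ and equals $(\id\tens\Delta_B)(b_n)$ for $t=1$. Consequently
\[
\Phi(x)=\tilde U(P\tilde wP)_-\tilde U^*\in Z\tens B\tens B.
\]

\smallskip
\emph{Proof that $x\notin Z\tens B$.} Let $\iota_n$ be the state on $\B(\ell^2(Y_n))$ given by the constant unit vector. Define states on $Z_n\tens B$ by
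\[
\mu_{n,t}(\xi)=\bigl(\iota_n\tens\phi_t^{\tens Y_n}\bigr)\bigl((\id\tens E_n)(U_n^*\xi U_n)\bigr),
\]
where $\B(K)^{\tens Y_n}\tens C^{\tens Y_n}$ is identified with $(\B(K)\tens C)^{\tens Y_n}$. Since $(b_n)_-\geq-b_n$ and $\phi_1(f_1)=1$, we have
\begin{equation}\label{far}
\mu_{n,1}(x_{n,1})-\mu_{n,0}(x_{n,0})\geq-\phi_1(b)>0\qquad\text{for all }n.
\end{equation}
We claim, on the other hand, that
\begin{equation}\label{near}
\lim_{n\to\infty}\bigl(\mu_{n,1}(\xi_{n,1})-\mu_{n,0}(\xi_{n,0})\bigr)=0,\qquad\xi\in Z\tens B.
\end{equation}
This is clear for families tending to $0$. The other generators of $Z$ form a self-adjoint set. So it suffices to treat $\xi=\zeta\tens c$, where $c\in B$ and $\zeta$ is a word of some length $\ell$ in the elements $\tau_g$, $\hat d$ and $r$.

The letters $\tau_g$ of this word determine a path from each $s\in\Gamma$ to $sg_0$, where $g_0$ is the product of their labels. We have
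\[
\zeta_{n,t}=\sum_se_{s,sg_0}\tens k_t(s),
\]
where the sum runs over those $s$ whose path stays in $Y_n$. Here $k_t(s)$ is a product of operators $d^{(s')}$ with $s'$ on the path, and of projections $f_t^{(s'')}$ with $s''$ at distance greater than $R_n$ from some point of the path. Once $R_n\geq\ell$, no such $s''$ lies on the path. Then $k_t(s)=k(s)Q_t(s)$, where $k(s)\in D^{\tens Y_n}$ does not depend on $t$ and $Q_t(s)$ is a product of projections $f_t^{(s'')}$. As $\phi_t^{\tens Y_n}(Q_t(s))=1$, we obtain
\[
\mu_{n,t}(\zeta_{n,t}\tens c)=\frac1{|Y_n|}\sum_s\phi_t^{\tens Y_n}\bigl(k(s)\tens E_n(scg_0^{-1}s^{-1})\bigr).
\]
By Lemma \ref{data}\eqref{d1} this does not depend on $t$, which proves \eqref{near}. Comparison with \eqref{far} shows that $x\notin Z\tens B$.

\smallskip
\emph{The action.} Let $M$ be the $\cst$-algebra generated by $Z\tens B$ and $x$. We have shown that
\[
\Phi(M)\subset(Z\tens B)\tens B\subset M\tens B.
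\]
Checking in each coordinate, we see that $\Phi$ is an injective action on $M$ and that it preserves the faithful state
\[
\omega(m)=\sum_{n,t}2^{-n-1}(\mathrm{tr}_n\tens h_B)(m_{n,t}),
\]
where $\mathrm{tr}_n$ is the normalized trace of $Z_n$. The action is faithful, because it restricts to $\Delta_B$ on $I\tens B$. Finally, the closed span of $\Phi(M)(I\tens B)$ lies in $(Z\tens B)\tens B$, which does not contain $x\tens I$.
\end{proof}

\begin{rem}
The action in Theorem \ref{example} fixes $Z$, so it is not ergodic. We do not know whether an ergodic example exists. Nor do we decide whether every compact quantum semigroup with a faithful two-sided invariant state is a compact quantum group. By Theorem \ref{main}, the only possible obstruction is that the action $\Delta$ might not be faithful.
\end{rem}

\end{document}
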